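\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,linktoc=page]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\MN}{\mathsf{M}^N}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\blam}{\overline{\lambda}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
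\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf Gibbs principle with infinitely many constraints:\\ removing exponential moments and qualification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean-field particles whose empirical measure is conditioned on infinitely many linear equality constraints and non-linear, non-convex inequality constraints. The Gibbs principle of Chaintron, Conforti and Reygner for this setting requires all exponential moments of the reference measure, and a constraint qualification. We obtain the Gibbs form of the limits for an arbitrary reference measure, provided that the functionals are uniformly differentiable on the set visited by the particles. After extracting a subsequence, no qualification is needed at almost every level of the constraints, and marginals converge in total variation. The proof exchanges a small fraction of the particles. It cannot go through a large deviation principle (LDP): under a single exponential moment, we show that the conditional LDP may fail and that the particles may avoid every minimiser of the rate function. We recover the LDP under a piecewise convexity condition. Applications are given to empirical means conditioned to lie near an arbitrary set, and to diffusions with variance constraints at every time.
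\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $(X^1,\ldots,X^N)$ be particles in a Polish space $E$, with empirical measure $\pi$ and with law proportional to $e^{-N\F(\pi)}\nu^{\otimes N}$. Suppose that $\pi$ is observed to satisfy
\begin{equation}\label{eq:constraints}
\forall s\in\S,\quad \langle\pi,\zeta_s\rangle\approx0,\qquad\qquad \forall t\in\T,\quad \Psi_t(\pi)\le c .
\end{equation}
The \emph{Gibbs conditioning principle} predicts that for large $N$, each particle is then distributed according to a Gibbs measure.

Chaintron, Conforti and Reygner \cite{CCR} established this principle for infinitely many constraints, without convexity of $\F$ or $\Psi_t$. Their argument has two parts. For inequality constraints, a conditional LDP \cite[Theorem 2.7]{CCR} reduces the question to minimising $\I:=H(\cdot|\nu)+\F$. Their optimality conditions \cite[Theorem 2.13]{CCR} then show that a minimiser $\bmu$ satisfies
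\begin{equation}\label{eq:CCR}
\frac{\d\bmu}{\d\nu}(x)=\frac{\1_{\overline S}(x)}{\overline Z}\exp\bigg[-\frac{\delta\F}{\delta\mu}(\bmu,x)-\overline\zeta(x)-\int_\T\frac{\delta\Psi_t}{\delta\mu}(\bmu,x)\,\blam(\d t)\bigg].
\end{equation}
Here $\overline\zeta$ is in the closed span of the $\zeta_s$, and $\blam$ is a positive measure on the active constraints. Both theorems assume a constraint qualification, together with
\begin{equation}\label{eq:cramer}
\forall\alpha>0,\qquad\langle\nu,e^{\alpha\phi}\rangle<\infty,
\end{equation}
where $\phi$ controls the growth of the constraints. The role of \eqref{eq:cramer} is to produce minimisers and to connect them with the particles. The sequel \cite{CC} works under hypotheses of the same kind.

Condition \eqref{eq:cramer} already excludes quadratic observables of Gaussian particles. When it fails, $o(N)$ particles can carry a macroscopic part of the observables, and the limit need not satisfy the constraints. For convex constraints and independent particles, this \emph{condensation} is covered by the generalised entropic projections of Csisz\'ar \cite{Csi84}, see also \cite{Leo10}. L\'eonard and Najim \cite{LN}, following \cite{SZ}, treat observables having some exponential moment by extending Sanov's theorem. Finitely many unbounded linear constraints are studied in \cite{Cha17,Nam}. We are not aware of a general result which allows both non-convex constraints and an arbitrary $\nu$. One obstacle is that even Cram\'er's upper bound in $\R^d$ can then fail \cite{Sla,Din}.

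The purpose of this article is to prove such a result.
\begin{itemize}
\item Theorem \ref{thm:main}, our main result, holds for any $\nu$ and includes the equality constraints. It states that every limit of the conditioned system is either a Gibbs measure, or a ground state of a mixture of the linearised constraints. Once the free energies converge, which can be ensured by extraction, the Gibbs form holds at almost every level $c$ without any qualification. Marginals then converge in total variation, along subsequences. The derivatives in \eqref{eq:CCR} are replaced by limits of the derivatives at $\pi$, which take the condensate into account.
\item Theorem \ref{thm:min} is the corresponding statement for minimisers. It contains \cite[Theorem 2.13]{CCR}.
\item Theorem \ref{thm:LDP} gives the conditional LDP without \eqref{eq:cramer} or qualification, for piecewise convex functionals and at all but countably many levels.
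\item Proposition \ref{pro:counter} shows that the rest of the picture in \cite{CCR} does not survive without \eqref{eq:cramer}. The conditional laws may fail to converge, and their limit points may be far from all minimisers. The uniformity in our differentiability assumption cannot be dropped either.
\end{itemize}

Our proof is a version of the classical comparison between a small subsystem and a heat bath. We replace $\eps N$ particles of moderate size by fresh ones and leave the others untouched, so that the unknown cost of the condensate cancels. Sorting configurations according to the gradient of the energy is an idea from non-linear large deviations \cite{CD,Aus}. The use of calmness of the value function as a generic substitute for qualification is due to Clarke \cite{Cla}.

\subsection{Two examples}

Let $\nu$ be a probability measure on $\R^d$ which charges no hyperplane, and let $A\subset\R^d$ be any non-empty set. We condition independent samples from $\nu$ on
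\[ \dist\Big(\frac{X^1+\cdots+X^N}{N},A\Big)\le r, \]
where $r$ exceeds the distance from $A$ to the convex hull of the support of $\nu$. Corollary \ref{cor:mean} shows that every limit point of the conditional law of $X^1$ is a mixture of exponential tilts $Z_\xi^{-1}e^{\xi\cdot x}\nu(\d x)$. No moment of $\nu$ and no regularity of $A$ are required.

Next, let the $X^i$ be independent Brownian motions, conditioned on
\[ \forall t\in[0,T],\qquad \frac1{N^2}\sum_{i,j=1}^NW(X^i_t-X^j_t)\le c+h(t). \]
If $W$ grows like $|z|^p$, then \eqref{eq:cramer} forces $p<2$. Theorem \ref{thm:paths} gives the LDP and the Gibbs density for $p<3$, provided that $\nabla W$ grows at most like $|z|^{p-1}$. This includes variance constraints. It also includes $W(z)=z_1^2-z_2^2$, for which the constrained set is neither convex nor weakly closed.

\subsection{Outline}

The abstract results are stated in Section \ref{s:abstract}, and the two examples are developed in Section \ref{s:appl}. Sections \ref{s:proofs} and \ref{s:proofsappl} contain the proofs. Appendix \ref{app} lists the classical tools that we use.

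\subsection{Notations}

\begin{itemize}
\item $\ps(E)$ is the set of probability measures on $E$, with the weak topology. $\M_+(K)$ is the set of finite positive measures on a compact metric space $K$.
\item $\langle\mu,f\rangle$ is the integral of $f$ against $\mu$, and $\|\mu-\mu'\|_{\rm TV}:=\sup_D|\mu(D)-\mu'(D)|$.
\item $\pi(x):=\frac1n\sum_{i=1}^n\delta_{x^i}$ for $x\in E^n$. We view $\pi$ and the coordinates $X^i$ as random variables on $E^n$.
\item $H(\mu):=H(\mu|\nu)$ is the relative entropy with respect to the reference measure $\nu$.
\item For a continuous $\phi:E\to\R_+$, $\ps_\phi(E)$ is the set of $\mu\in\ps(E)$ with $\langle\mu,\phi\rangle<\infty$. Convergence in this space means weak convergence together with convergence of $\langle\mu,\phi\rangle$.
\item $E_R:=\{\phi\le R\}$ for $R\in(0,\infty]$.
\item A non-increasing $u:\R\to[-\infty,\infty]$ is \emph{calm} at $c$ if $u(c)$ is finite and
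\[ \Lambda_u(c):=\liminf_{r\downarrow0}\frac{u(c)-u(c+r)}{r}<\infty. \]
By Lebesgue's theorem, $u$ is differentiable, hence calm, at almost every point where it is finite.
\end{itemize}

\section{Abstract setting and main results}\label{s:abstract}

\subsection{Global setting}

We fix $\nu\in\ps(E)$ and a continuous $\phi:E\to\R_+$, which need not even be $\nu$-integrable. Let $\F$ and $(\Psi_t)_{t\in\T}$ be Borel functions $\ps_\phi(E)\to\R$, where $\T$ is a non-empty set. We assume that $\Psi:=\sup_t\Psi_t$ is Borel. Let $\S\subset\{1,2,\ldots\}$, and let $(\zeta_s)_{s\in\S}$ be continuous functions with $|\zeta_s|\le C_s(1+\phi)$. With $\I:=H+\F$, the minimisation problem at level $c\in\R$ is
\begin{equation}\label{eq:V}
V(c):=\inf\big\{\I(\mu):\ \mu\in\ps_\phi(E),\ \Psi(\mu)\le c,\ \langle\mu,\zeta_s\rangle=0\text{ for all }s\in\S\big\}.
\end{equation}

\subsubsection{The conditioned particles}

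Equality constraints usually have probability zero, so we impose them with a tolerance:
\[ \A_{c,k}:=\big\{\mu\in\ps_\phi(E):\ \Psi(\mu)\le c,\ |\langle\mu,\zeta_s\rangle|\le1/k\text{ for all }s\in\S\text{ with }s\le k\big\}. \]
In what follows, $N$ runs through an infinite set of integers. Let $\MN:=e^{-N\F(\pi)}\nu^{\otimes N}$, and define the free energies
\[ v_N(c,k):=-\frac1N\log\MN(\pi\in\A_{c,k}),\qquad v(c):=\sup_{k\ge1}\liminf_{N\to\infty}v_N(c,k). \]
They are non-increasing in $c$. Given a level $c$ and integers $k_N\to\infty$, the law of the conditioned particles is
\[ \P^N:=\MN(\,\cdot\mid\pi\in\A_{c,k_N}). \]
When $\S=\emptyset$, the index $k$ plays no role and we omit it.

\begin{assumption}[Free energy]\label{ass:free}
The number $v(c)$ is finite, and $v_N(c,k_N)\to v(c)$.
\end{assumption}

By Lemma \ref{lem:sanov}, $v(c)$ is finite if $\F$ is bounded from below and some measure of finite entropy, at which $\F$ and $\Psi$ are upper semi-continuous, satisfies the equality constraints and $\Psi<c$. The convergence can always be arranged, at all levels simultaneously.

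\begin{lemma}[Extraction]\label{lem:extract}
Every infinite set of integers has an infinite subset along which the following holds. For every $c$ such that $v(c)$ is finite, Assumption \ref{ass:free} is satisfied whenever $k_N\to\infty$ slowly enough.
\end{lemma}

\begin{proof}
By Helly's selection theorem and a diagonal argument, we may assume that $v_N(c,k)$ converges in $[-\infty,\infty]$ for all $(c,k)$. If $v(c)$ is finite, there exist $k_N^*\to\infty$ with $\limsup_Nv_N(c,k_N^*)\le v(c)$. Since $v_N$ is non-decreasing in $k$, any $k_N\to\infty$ with $k_N\le k_N^*$ is suitable.
\end{proof}

\subsubsection{Regularity and typical states}

We only ask for regularity on a Borel set $B\subset\ps_\phi(E)$, whose choice is discussed in Remark \ref{rem:B}. The letter $G$ stands for any of the functionals $\F$ and $\Psi_t$, $t\in\T$.

\begin{assumption}[Uniform differentiability on $B$]\label{ass:reg}
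The function $\F$ is bounded from below on $B$. There exist a constant $C$, an equi-continuous set $\G$ of functions $g:E\to\R$ with $|g|\le C(1+\phi)$, and elements $DG(\mu)\in\G$ for $\mu\in B$, such that
\begin{equation}\label{eq:reg}
\limsup_{n\to\infty}\,\sup_G\bigg\{\frac{G(\mu_n+\eps_n(\rho_n'-\rho_n))-G(\mu_n)}{\eps_n}-\langle\rho'_n-\rho_n,DG(\mu_n)\rangle\bigg\}\le0
\end{equation}
whenever $\mu_n\in B$, $\eps_n\downarrow0$, the sequences $(\rho_n)$ and $(\rho'_n)$ converge in $\ps_\phi(E)$, and $\eps_n\rho_n\le\mu_n$.
\end{assumption}

In smooth examples, $DG$ is the linear functional derivative $\frac{\delta G}{\delta\mu}$, up to an additive constant. The inequality is one-sided, so it also allows semi-concave functionals. We take $\G$ closed under pointwise convergence. It is then a compact metrisable space, see Lemma \ref{lem:G}.

To $\mu\in B$ with $\Psi(\mu)\le c$, we attach its \emph{state}
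\[ \ell(\mu):=\big(\mu,D\F(\mu),\Gamma(\mu)\big),\qquad\Gamma(\mu):=\overline{\{(\Psi_t(\mu),D\Psi_t(\mu)):t\in\T\}}\subset[-\infty,c]\times\G. \]
States belong to the Polish space $\ps(E)\times\G\times\mathfrak K$, where $\mathfrak K$ is the compact space of non-empty compact subsets of $[-\infty,c]\times\G$, with the Hausdorff metric. We assume that $\ell$ is Borel. This holds if the maps $\mu\mapsto DG(\mu)(x)$ are Borel and either $\T$ is countable, or $\T$ is compact metric and the dependence on $t$ is continuous. Any event involving $\ell(\pi)$ is understood to include the condition $\pi\in B$.

\begin{definition}[Typical state]
A state $z=(\bmu,f,\Gamma)$ is \emph{typical} if
\[ \limsup_{N\to\infty}\frac1N\log\P^N(\ell(\pi)\in O)=0 \]
for every open set $O\ni z$. The set of typical states is denoted by $\Z$. The \emph{active derivatives} of $z$ form the compact, possibly empty, set $\Gamma_0:=\{g\in\G:(c,g)\in\Gamma\}$.
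\end{definition}

Thus $f$ is a limit of $D\F(\pi)$, and $\Gamma_0$ consists of the limits of $D\Psi_t(\pi)$ along constraints which become saturated.

\subsubsection{Gibbs measures}

The limit $\bmu$ need not integrate $\phi$, so we define Gibbs measures through local perturbations. Let $H(\mu)<\infty$. A set $E_R$, $R\in(0,\infty]$, is a \emph{window} for $\mu$ if $\mu(E_R)>0$ and $\int_{E_R}\phi\,\d\mu<\infty$. A measure $\mu'\in\ps(E)$ with $H(\mu')<\infty$ is a \emph{competitor} if, for some window,
\[ \mu'=\mu\ \text{ outside }E_R,\qquad\int_{E_R}\phi\,\d\mu'<\infty,\qquad\forall s\in\S,\quad\langle\mu'-\mu,\zeta_s\rangle=0. \]
Competitors form a convex set $\D(\mu)$. If $\mu\in\ps_\phi(E)$, then $E$ itself is a window.

\begin{definition}[Gibbs measure and ground state]\label{def:gibbs}
Let $U:E\to\R$ be integrable against $\mu$ on every window, and against $|\mu'-\mu|$ for every competitor $\mu'$. We call $\mu$ a \emph{Gibbs measure} for $U$ if
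\[ \forall\mu'\in\D(\mu),\qquad H(\mu')-H(\mu)+\langle\mu'-\mu,U\rangle\ge0. \]
We call $\mu$ a \emph{ground state} for $U$ if $\langle\mu'-\mu,U\rangle\ge0$ for all $\mu'\in\D(\mu)$.
\end{definition}

\begin{lemma}[Gibbs density]\label{lem:density} $\phantom{a}$
\begin{enumerate}
\item\label{it:dens1} If $\mu$ is a Gibbs measure for $U$, then every competitor is absolutely continuous with respect to $\mu$, and
\[ \frac{\d\mu}{\d\nu}=\1_{\overline S}\exp[-U-\overline\zeta\,] \]
for a measurable set $\overline S$ and a function $\overline\zeta$. On every window, $\overline\zeta$ belongs to the closure of $\mathrm{Span}(1,\zeta_s,s\in\S)$ in $L^1(E_R,\d\mu)$.
\item\label{it:dens2} If $\S=\emptyset$, a Gibbs measure for $U$ has density $Z^{-1}e^{-U}$ with $Z\in(0,\infty)$, and a ground state is carried by the set where $U$ equals its $\nu$-essential infimum.
\end{enumerate}
Item \ref{it:dens1} remains true if $\D(\mu)$ is replaced by a convex subset containing the competitors which have a bounded density with respect to $\mu$.
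\end{lemma}

\subsection{Gibbs principle for an arbitrary reference measure}

A typical state $(\bmu,f,\Gamma)$ is called \emph{degenerate} if $\bmu$ is a ground state for $\int g\,\lambda(\d g)$, for some probability measure $\lambda$ on $\Gamma_0$. By Lemma \ref{lem:mult} below, this happens exactly when no competitor $\tilde\mu$ satisfies $\langle\tilde\mu-\bmu,g\rangle<0$ for all $g\in\Gamma_0$. In other words, degeneracy is the failure of qualification.

\begin{theorem}[Gibbs principle]\label{thm:main}
Under Assumptions \ref{ass:free} and \ref{ass:reg}, the following holds.
\begin{enumerate}
\item\label{it:conc} The set $\Z$ is compact, and $H(\bmu)$ is bounded on $\Z$. For every open $O\supset\Z$,
\[ \limsup_{N\to\infty}\frac1N\log\P^N\big(\pi\in B,\ \ell(\pi)\notin O\big)<0. \]
\item\label{it:alt} If $(\bmu,f,\Gamma)\in\Z$ is not degenerate, there exists $\blam\in\M_+(\Gamma_0)$ such that $\bmu$ is a Gibbs measure for
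\begin{equation}\label{eq:U}
U(x)=f(x)+\int_{\Gamma_0}g(x)\,\blam(\d g).
\end{equation}
\item\label{it:calm} If $v$ is calm at $c$, the same conclusion holds for every typical state, with $\blam(\Gamma_0)\le\Lambda_v(c)$. If $v$ is differentiable at $c$, which is the case at almost every level where it is finite, one can take $\blam(\Gamma_0)=-v'(c)$.
\item\label{it:TV} If $\P^N(\pi\in B)\to1$, the laws of $\ell(\pi)$ are tight, and each limit point $\Pi$ is carried by $\Z$. Assume in addition that $v$ is calm at $c$, or that no typical state is degenerate. Then, along any subsequence converging to $\Pi$ and for every $j\ge1$,
\begin{equation}\label{eq:TV}
\Big\|\P^N\big((X^1,\ldots,X^j)\in\cdot\,\big)-\int_\Z\bmu^{\otimes j}\,\Pi(\d\bmu,\d f,\d\Gamma)\Big\|_{\rm TV}\longrightarrow0.
\end{equation}
\end{enumerate}
If $\S=\emptyset$, the assertions which do not mention $v$ remain true when Assumption \ref{ass:free} is replaced by the boundedness of $v_N(c)$ for large $N$.
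\end{theorem}

The fact that $\blam$ is carried by $\Gamma_0$ is the complementary slackness condition. Theorem \ref{thm:main} is proved in Section \ref{ss:pfmain}.

\begin{rem}[Choice of $B$]\label{rem:B}
Let $\F$ be bounded from below. In each of the following cases, $\P^N(\pi\notin B)$ is zero or exponentially small. By a statistic, we mean $\langle\mu,\psi\rangle$ with $\psi$ continuous and $|\psi|\le C(1+\phi)$.
\begin{enumerate}[(a)]
\item For any $\nu$, take $B=\{\Psi\le c\}$. Assumption \ref{ass:reg} holds for equi-continuous dominated families of linear constraints. It also holds for a function of finitely many statistics whose gradient is bounded and uniformly continuous.
\item If $\langle\nu,e^{\alpha\phi}\rangle<\infty$ for one $\alpha>0$, take $B=\{\langle\mu,\phi\rangle\le M\}$ with $M$ large. Any $C^1$ function of finitely many statistics is then allowed.
\item Under \eqref{eq:cramer}, Lemma \ref{lem:sanov} allows us to take $B$ compact in $\ps_\phi(E)$. Suppose, as in \cite[Proposition 2.8]{CCR}, that the $\frac{\delta G}{\delta\mu}(\mu,\cdot)$ are dominated and equi-continuous for $\mu$ in compact sets, and are pointwise continuous in $\mu$, uniformly in $G$. The expression in \eqref{eq:reg} equals
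\[ \int_0^1\big\langle\rho_n'-\rho_n,\,DG(\mu_n+r\eps_n(\rho_n'-\rho_n))-DG(\mu_n)\big\rangle\,\d r, \]
which vanishes uniformly in $G$ by Lemma \ref{lem:G}. Moreover $\ell$ is continuous, so each typical state is $\ell(\bmu)$ for a measure $\bmu$ satisfying the constraints. For compact $\T$ and continuous dependence on $t$, we recover exactly \eqref{eq:CCR}.
\end{enumerate}
\end{rem}

\subsection{Gibbs density for minimisers}

In this subsection, $\F$ may take the value $+\infty$, the set $\S$ is arbitrary, and $\T$ is a compact metric space. Let $\D_\I:=\{\mu\in\ps_\phi(E):\I(\mu)<\infty\}$. A functional $G$ is \emph{differentiable} at $\bmu$ if there is a function $\frac{\delta G}{\delta\mu}(\bmu)$, integrable against every $\mu\in\D_\I$, such that
\[ \forall\mu\in\D_\I,\qquad\frac{G(\bmu+\eps(\mu-\bmu))-G(\bmu)}{\eps}\xrightarrow[\eps\downarrow0]{}\Big\langle\mu-\bmu,\frac{\delta G}{\delta\mu}(\bmu)\Big\rangle. \]

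\begin{theorem}[Optimality conditions]\label{thm:min}
Let $\bmu\in\D_\I$ be a minimiser for \eqref{eq:V}. Assume that:
\begin{enumerate}[(i)]
\item $\D_\I$ is convex and contains the probability measures with a bounded density with respect to $\bmu$;
\item $\F$ and the $\Psi_t$ are differentiable at $\bmu$, the limit being uniform in $t$;
\item $\Psi_t(\bmu)$ and $\frac{\delta\Psi_t}{\delta\mu}(\bmu,x)$ are continuous in $t$, and $|\frac{\delta\Psi_t}{\delta\mu}(\bmu)|\le C(1+\phi)$.
\end{enumerate}
Set $\T_0:=\{t:\Psi_t(\bmu)=c\}$, and let $\D$ be the set of elements of $\D_\I$ satisfying the equality constraints. Suppose that $V$ is calm at $c$, or that some $\tilde\mu\in\D$ satisfies $\langle\tilde\mu-\bmu,\frac{\delta\Psi_t}{\delta\mu}(\bmu)\rangle<0$ for all $t\in\T_0$.

Then every element of $\D$ is absolutely continuous with respect to $\bmu$, and \eqref{eq:CCR} holds with $\blam\in\M_+(\T_0)$ and $\overline\zeta$ in the $L^1(E,\d\bmu)$-closure of $\mathrm{Span}(\zeta_s,s\in\S)$. In particular, no qualification is needed at almost every level where $V$ is finite, and there one can take $\blam(\T_0)=-V'(c)$.
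\end{theorem}

The hypotheses of \cite[Theorem 2.13]{CCR} imply (i)--(iii) and the existence of $\tilde\mu$, so that result is a special case. The identity for $\blam(\T_0)$ was obtained in \cite[Proposition 2.19]{CCR} for convex qualified problems.

\subsection{Conditional LDP}

We return to real-valued $\F$, and we take $\S=\emptyset$, as in \cite[Theorem 2.7]{CCR}.

\begin{assumption}[Piecewise convexity]\label{ass:conv}
The functions $\F$ and $\Psi$ are upper semi-continuous on $\ps_\phi(E)$, and $\F$ is bounded from below. For all $L,\delta>0$, there exist Borel sets $B_1,\ldots,B_n\subset\ps_\phi(E)$ such that
\begin{enumerate}[(i)]
\item $\nu^{\otimes N}(\pi\notin B_1\cup\cdots\cup B_n)\le e^{-LN}$ for large $N$;
\item every random measure $\rho$ with values in a single $B_i$, and with $\langle\rho,\phi\rangle$ and $\F(\rho)$ bounded, satisfies
\[ \F(\E\rho)\le\E\F(\rho)+\delta,\qquad\Psi(\E\rho)\le\operatorname{ess\,sup}\Psi(\rho)+\delta. \]
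\end{enumerate}
\end{assumption}

For continuous convex functionals, (i) and (ii) hold for any $\nu$, with $B_1=\ps_\phi(E)$. Section \ref{ss:paths} gives non-convex examples. Let $\mathcal J_c$ be the lower semi-continuous envelope, on $\ps(E)$, of the function equal to $\I$ on $\A_c$ and to $+\infty$ elsewhere.

\begin{theorem}[Conditional LDP]\label{thm:LDP}
Let Assumption \ref{ass:conv} hold. For all but countably many $c$ with $V(c)<\infty$, we have $v_N(c)\to V(c)$, and the law of $\pi$ under $\P^N$ satisfies the LDP in $\ps(E)$ with good rate function $\mathcal J_c-V(c)$.

Suppose moreover that $V$ is differentiable at such a level, and that Assumption \ref{ass:reg} holds with $\P^N(\pi\notin B)$ exponentially small. Then $v'(c)=V'(c)$, and every zero of the rate function is the first component of a typical state. It is thus a Gibbs measure for \eqref{eq:U}, with $\blam(\Gamma_0)=-V'(c)$.
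\end{theorem}

The zeros of the rate function are the weak limits of minimising sequences for \eqref{eq:V}. They are the non-convex analogues of generalised entropic projections.

\subsection{Counterexamples}

\begin{proposition}\label{pro:counter}
There exist a countable discrete space $E$, a function $\phi$ and a measure $\nu$ with $\langle\nu,e^{\phi/2}\rangle<\infty$, and two constraints $\Psi,\widehat\Psi$, such that the following holds for $\F=0$, $\S=\emptyset$ and every $c\in[-\frac13,-\frac14]$.
\begin{enumerate}
\item\label{it:c1} The constraint $\Psi$ is quadratic and continuous. There is a measure $\tilde\mu$ of finite entropy with $\langle\tilde\mu-\mu,\frac{\delta\Psi}{\delta\mu}(\mu)\rangle\le-\frac13$ whenever $\Psi(\mu)=c$, and \eqref{eq:V} has minimisers. However, the conditional laws of $\pi$ do not converge and satisfy no LDP in $\ps(E)$. Along a subsequence, they concentrate on a closed set which contains no minimiser.
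\item\label{it:c2} The constraint $\widehat\Psi$ has the regularity on compact sets described in Remark \ref{rem:B}(c). Along a subsequence, $v_N(c)$ is bounded and, outside an event of exponentially small conditional probability, $\frac{\delta\widehat\Psi}{\delta\mu}(\pi)=0$ while $\pi$ stays outside a fixed neighbourhood of $\nu$.
\end{enumerate}
\end{proposition}

We shall see that Theorem \ref{thm:main} applies to the first example, and that all its limits are Gibbs measures. In the second example, the only Gibbs measure for the potential $0$ is $\nu$. Hence the Gibbs form can fail on a whole interval of levels if \eqref{eq:reg} is only assumed on compact sets.

\begin{rem}[Exceptional levels]
One cannot replace ``almost every'' by ``all but countably many'' in Theorems \ref{thm:main} and \ref{thm:min}. Let $\nu$ be uniform on $\{0,1\}$, $\F=0$ and $\Psi(\mu)=\psi(\mu(\{1\}))$, where $\psi$ is smooth and strictly increasing, and $\psi'$ vanishes on a Cantor subset of $(0,\frac12)$. For $u$ in this subset and $c=\psi(u)$, the limit and the minimiser are both the Bernoulli law of parameter $u$. This law differs from $\nu$, although the derivative of $\Psi$ vanishes there.
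\end{rem}

\section{Applications}\label{s:appl}

In this section, $\F=0$ and $\S=\emptyset$.

\subsection{Empirical means}

Let $\nu\in\ps(\R^d)$. A \emph{tilt} of $\nu$ is a probability measure $Z_\xi^{-1}e^{\xi\cdot x}\nu(\d x)$ with $\xi\in\R^d$. A \emph{supporting hyperplane} is the boundary of a closed half-space of full $\nu$-measure.

\begin{corollary}[Conditioning near an arbitrary set]\label{cor:mean}
Let $A\subset\R^d$ be non-empty, and let $r>\dist(A,\operatorname{conv}\operatorname{supp}\nu)$. Let $\P^N$ be $\nu^{\otimes N}$ conditioned on $\dist(\frac1N\sum_iX^i,A)\le r$.

There is a compact set $\mathcal K\subset\ps(\R^d)$ such that $\P^N(\pi\notin O)$ is exponentially small for every open $O\supset\mathcal K$. Each element of $\mathcal K$ is a tilt of $\nu$, or is carried by a supporting hyperplane of positive $\nu$-measure. If there is no such hyperplane, every subsequence has a further subsequence along which, for all $j$, the law of $(X^1,\ldots,X^j)$ converges in total variation to a mixture of $j$-th powers of tilts.
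\end{corollary}

\subsection{Stochastic processes}\label{ss:paths}

Let $E=C([0,T],\R^d)$ with the supremum norm, and let $\mu_t$ denote the time marginals of $\mu\in\ps(E)$. Fix $q\ge1$, a continuous $h:[0,T]\to\R$, and an even function $W\in C^1(\R^d)$ with $|\nabla W(z)|\le C(1+|z|^q)$. We take $\phi(x)=\|x\|^{q+1}$ and $\T=[0,T]$, and we set
\[ \Psi_t(\mu):=\iint W(z-y)\,\mu_t(\d z)\mu_t(\d y)-h(t),\qquad w^\mu_t(z):=2\int[W(z-y)-W(y)]\,\mu_t(\d y). \]

\begin{theorem}[Pair constraints at every time]\label{thm:paths}
Assume that $\int e^{\alpha\|x\|^q}\nu(\d x)<\infty$ for all $\alpha>0$.
\begin{enumerate}
\item\label{it:p1} The LDP of Theorem \ref{thm:LDP} holds for all but countably many $c$ with $V(c)<\infty$.
\item\label{it:p2} For almost every such $c$, each zero $\bmu$ of the rate function satisfies
\begin{equation}\label{eq:pathgibbs}
\frac{\d\bmu}{\d\nu}(x)=\frac1{\overline Z}\exp\bigg[-\int_{[0,T]}w_t^{\bmu}(x_t)\,\blam(\d t)\bigg]
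\end{equation}
for some $\blam\in\M_+([0,T])$ of mass $-V'(c)$, and \eqref{eq:TV} holds.
\item\label{it:p3} Let $W(z)=\pm|z|^2$, and let $\nu$ have full support and atomless time marginals. At every level $c>\inf\{V<\infty\}$, the limit points of the law of $\pi$ are carried by measures of the form \eqref{eq:pathgibbs}, and \eqref{eq:TV} holds.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:cramer} would require the same integrability for $\|x\|^{q+1}$. For Brownian motion, our assumption holds for every $q<2$.

\section{Proofs of the results of Section \ref{s:abstract}}\label{s:proofs}

\subsection{Densities and multipliers}

\begin{proof}[Proof of Lemma \ref{lem:density}]
We adapt the argument of \cite{Csi75}. Let $p=\frac{\d\mu}{\d\nu}$ and $\overline S=\{p>0\}$. For a competitor $\mu'$, the convexity of $u\log u$ on $\overline S$ and a direct computation on its complement give
\[ H(\mu+\eps(\mu'-\mu))-H(\mu)\le\eps[H(\mu')-H(\mu)]+\mu'(E\setminus\overline S)\,\eps\log\eps. \]
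For small $\eps$, this contradicts the Gibbs property unless $\mu'(\overline S)=1$. Hence $\mu'\ll\mu$.

Let $E_R$ be a window, and let $h$ be a bounded function vanishing outside $E_R$, with $\langle\mu,h\rangle=\langle\mu,h\zeta_s\rangle=0$ for all $s$. For small $|\eps|$, the measure $(1+\eps h)\mu$ is a competitor with bounded density, and
\[ H((1+\eps h)\mu)=H(\mu)+\eps\langle\mu,h\log p\rangle+O(\eps^2). \]
The Gibbs property thus gives $\langle\mu,h(\log p+U)\rangle=0$. By the Hahn--Banach theorem, the function $\overline\zeta:=-\log p-U$ on $\overline S$ lies in the required closure.

Let now $\S=\emptyset$. For a window with $R<\infty$ and a set $D\subset E_R$ with $\nu(D)>0$, the measure $\1_{E\setminus E_R}\mu+\mu(E_R)\nu(\cdot|D)$ is a competitor. If $\mu$ is a Gibbs measure, this gives $\nu\ll\mu$. Since $\overline\zeta$ is constant on each window, the formula follows. If $\mu$ is a ground state, we get $\langle\mu(\cdot|E_R),U\rangle\le\langle\nu(\cdot|D),U\rangle$ for all such $D$. Since $\mu\ll\nu$, the function $U$ equals its $\nu$-essential infimum over $E_R$, $\mu$-a.e. on $E_R$. We conclude by letting $R\to\infty$.
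\end{proof}

Both Theorems \ref{thm:main} and \ref{thm:min} rely on the next lemma. Let $H(\mu)<\infty$, and let $\D\subset\D(\mu)$ be a convex set containing $\mu$. Let $f$ be integrable as in Definition \ref{def:gibbs}, with $\D$ as the set of competitors. Let $(g_\kappa)_{\kappa\in K}$ be measurable functions with $|g_\kappa|\le C(1+\phi)$, pointwise continuous in $\kappa$, where $K$ is a compact metric space. For $\mu'\in\D$, we set
\[ \Delta(\mu'):=H(\mu')-H(\mu)+\langle\mu'-\mu,f\rangle,\qquad\Xi(\mu'):=\max_{\kappa\in K}\langle\mu'-\mu,g_\kappa\rangle, \]
with $\max\emptyset=-\infty$. Both functions are convex.

\begin{lemma}[Multipliers]\label{lem:mult}
Let $u:\R\to[-\infty,\infty]$ be non-increasing and finite at $c$. Assume that for all $\mu'\in\D$ and all real numbers $\beta>\Xi(\mu')$ and $\gamma>\Delta(\mu')$,
\begin{equation}\label{eq:star}
u(c+\eps\beta)\le u(c)+\eps\gamma\qquad\text{for all small enough }\eps>0.
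\end{equation}
Then the following holds, with $\D$ as the set of competitors.
\begin{enumerate}[(i)]
\item We have $\Xi\ge0$ on $\D$ if and only if $\mu$ is a ground state for $\int g_\kappa\lambda(\d\kappa)$, for some $\lambda\in\ps(K)$.
\item If $\Xi(\tilde\mu)<0$ for some $\tilde\mu\in\D$, or if $u$ is calm at $c$, then $\mu$ is a Gibbs measure for $f+\int g_\kappa\blam(\d\kappa)$, for some $\blam\in\M_+(K)$.
\item In the calm case, one can take $\blam(K)\le\Lambda_u(c)$. If $u'(c)$ exists, one can take $\blam(K)=-u'(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\beta=0$ shows that $\Delta\ge0$ on $\{\Xi<0\}$. If $K=\emptyset$, then $\blam=0$ is therefore suitable. Since $\beta$ is then arbitrary in \eqref{eq:star}, $u'(c)$ vanishes if it exists. From now on, $K\ne\emptyset$.

Item (i) is the minimax theorem (Appendix \ref{app}) for $\int\langle\mu'-\mu,g_\kappa\rangle\lambda(\d\kappa)$ on $\D\times\ps(K)$. For (ii), we claim that for some $\Lambda\in[0,\infty)$,
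\begin{equation}\label{eq:penalty}
\Delta+\Lambda\,\Xi^+\ge0\quad\text{on }\D.
\end{equation}
Suppose that $\Xi(\tilde\mu)=-\eta<0$. For $s>\Xi(\mu')^+/\eta$, the function $\Xi$ is negative at $(\mu'+s\tilde\mu)/(1+s)$. By convexity, $\Delta(\mu')+s\Delta(\tilde\mu)\ge0$, so \eqref{eq:penalty} holds with $\Lambda=\Delta(\tilde\mu)/\eta$. If $u$ is calm, \eqref{eq:star} gives $\beta\Lambda_u(c)\ge-\gamma$ for all $\beta>\Xi(\mu')^+$ and $\gamma>\Delta(\mu')$. Thus \eqref{eq:penalty} holds with $\Lambda=\Lambda_u(c)$.

The left-hand side of \eqref{eq:penalty} is the maximum of
\[ \mathcal L(\mu',\lambda):=\Delta(\mu')+\int_K\langle\mu'-\mu,g_\kappa\rangle\,\lambda(\d\kappa) \]
over the compact convex set $\{\lambda\in\M_+(K):\lambda(K)\le\Lambda\}$. The minimax theorem gives $\blam$ in this set with $\mathcal L(\cdot,\blam)\ge0$ on $\D$. By Fubini's theorem, this is the Gibbs property. Finally, if $u'(c)$ exists, \eqref{eq:star} gives $\Delta-u'(c)\,\Xi\ge0$. We then argue in the same way on the set $\{\lambda(K)=-u'(c)\}$.
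\end{proof}

We shall twice use the following observation. Let $b:K\to[-\infty,c]$ and $e:K\to\R$ be continuous on a compact space $K$. Let $K'\subset K$ be compact, with $e<\beta$ on $K'\cap\{b=c\}$. The open sets $\{b<c-\eta\}\cup\{e<\beta\}$ increase as $\eta\downarrow0$ and cover $K'$, so one of them contains $K'$. Since $e$ is bounded, there are $\eps_0>0$ and a neighbourhood of $K'$ on which
\begin{equation}\label{eq:active}
b+\eps e\le c+\eps\beta\qquad\text{for all }\eps\in(0,\eps_0].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:min}]
We apply Lemma \ref{lem:mult} at $\bmu$, with $u=V$, $K=\T_0$, $f=\frac{\delta\F}{\delta\mu}(\bmu)$ and $g_t=\frac{\delta\Psi_t}{\delta\mu}(\bmu)$. Let $\mu'\in\D$, $\beta>\beta'>\Xi(\mu')$ and $\gamma>\Delta(\mu')$. The measure $\mu_\eps:=\bmu+\eps(\mu'-\bmu)$ satisfies the equality constraints. By \eqref{eq:active} on $\T$ and the uniform differentiability,
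\[ \Psi(\mu_\eps)\le c+\eps\beta'+o(\eps)\le c+\eps\beta \]
for small $\eps$. By convexity of $H$, we also have $\I(\mu_\eps)\le V(c)+\eps\Delta(\mu')+o(\eps)$. This proves \eqref{eq:star}.

Lemmata \ref{lem:mult} and \ref{lem:density} now give the result, with $\overline\zeta$ in the closed span of $1$ and the $\zeta_s$. Since $\langle\bmu,\zeta_s\rangle=0$, the function $\overline\zeta-\langle\bmu,\overline\zeta\rangle$ lies in the closed span of the $\zeta_s$. The constant is absorbed in $\overline Z$.
\end{proof}

\subsection{Exchanging particles}

The next lemma is the core of the article. It gives \eqref{eq:star} for the free energy, although the limit measure may not solve \eqref{eq:V}. Its second part is only used for the convergence in total variation.

\begin{lemma}[Exchange]\label{lem:swap}
Let Assumptions \ref{ass:free} and \ref{ass:reg} hold, and let $z=(\mu,f,\Gamma)$ be a state with $H(\mu)<\infty$. Suppose that, along a subsequence, there are permutation-invariant Borel sets $C_N\subset\{\pi\in B\cap\A_{c,k_N}\}$ with
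\begin{equation}\label{eq:CN}
\frac1N\log\P^N(C_N)\to0,\qquad\sup_{x\in C_N}\dist\big(\ell(\pi(x)),z\big)\to0.
\end{equation}
\begin{enumerate}
\item\label{it:sw1} Then \eqref{eq:star} holds for $u=v$, $\D=\D(\mu)$ and the family $K=\Gamma_0$.
\item\label{it:sw2} Suppose also that $\pi^{\otimes j}(D_N)\ge\mu^{\otimes j}(D_N)+5\theta$ on $C_N$, for some $j\ge1$, $\theta>0$ and Borel sets $D_N\subset E^j$. Then \eqref{eq:star} holds with the right-hand side $v(c)+\eps(\gamma-2\theta^2/j^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\mu'\in\D(\mu)$, $\beta>\Xi(\mu')$ and $\gamma>\Delta(\mu')$. All limits in $N$ are along the subsequence.

\medskip
\noindent\emph{\textbf{Step 1.} Choice of a window.}
If $\mu\in\ps_\phi(E)$, let $R=\infty$. Otherwise, let $R$ be a large finite number such that $\mu(\phi=R)=0$ and $\mu'=\mu$ outside $E_R$. Set
\[ a:=\mu(E_R)=\mu'(E_R),\qquad\rho:=\mu(\cdot|E_R),\qquad\rho':=\mu'(\cdot|E_R). \]
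Then $\rho,\rho'\in\ps_\phi(E)$, $\rho'-\rho=(\mu'-\mu)/a$ and $H(\rho')-H(\rho)=[H(\mu')-H(\mu)]/a$. Since $a$ can be taken arbitrarily close to $1$, we can choose $R$ and then $\delta>0$ so that
\begin{gather}
\langle\rho'-\rho,g\rangle<\beta-2\delta\qquad\text{for all }g\in\Gamma_0,\label{eq:s1}\\
H(\rho')-H(\rho)+\langle\rho'-\rho,f\rangle-\log a+5\delta<\gamma.\label{eq:s2}
\end{gather}
For item \ref{it:sw2}, we also require that
\begin{equation}\label{eq:s3}
j\big[2(1-ae^{-\delta})+\sqrt\delta\,\big]\le\theta.
\end{equation}

\noindent\emph{\textbf{Step 2.} Effect of an exchange.}
There exist $\eps_0>0$ and open sets $O\ni\rho$, $O'\ni\rho'$ in $\ps_\phi(E)$ such that
\begin{equation}\label{eq:exp}
G(\omega+\eps(\alpha'-\alpha))\le G(\omega)+\eps\big[\langle\rho'-\rho,DG(\omega)\rangle+\delta\big]
\end{equation}
for all $G$, $\omega\in B$, $\alpha\in O$, $\alpha'\in O'$ and $\eps\in(0,\eps_0]$ with $\eps\alpha\le\omega$. Otherwise we could build sequences contradicting \eqref{eq:reg}, in view of Lemma \ref{lem:G}.

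We apply \eqref{eq:active} to the compact subset $\Gamma$ of $[-\infty,c]\times\G$, using \eqref{eq:s1}. By \eqref{eq:CN}, the resulting neighbourhood contains $\Gamma(\pi(x))$ for all $x\in C_N$ and large $N$. After reducing $\eps_0$, we thus have on $C_N$
\begin{equation}\label{eq:act2}
\Psi_t(\pi)+\eps\langle\rho'-\rho,D\Psi_t(\pi)\rangle\le c+\eps(\beta-2\delta),\qquad t\in\T,\quad\eps\in(0,\eps_0].
\end{equation}
We also impose $\eps_0\le ae^{-\delta}-ae^{-2\delta}$.

Now fix $\eps\in(0,\eps_0]$ and $k\ge1$. It is important that $\eps_0$ does not depend on $k$. By \eqref{eq:DV}, there is $h\in C_b(E)$ such that $\hat\rho:=e^h\nu$ is a probability measure and $\langle\rho,h\rangle>H(\rho)-\delta$. We shrink $O$ and $O'$ so that, for $\alpha\in O$, $\alpha'\in O'$ and $s\in\S$ with $s\le k$,
\begin{equation}\label{eq:shrink}
\langle\alpha,h\rangle>H(\rho)-\delta,\qquad|\langle\alpha'-\alpha,\zeta_s\rangle|\le\frac1{2k}.
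\end{equation}
This is possible because $\langle\rho'-\rho,\zeta_s\rangle=0$.

Let $m:=\lfloor\eps N\rfloor$. Consider $x=(y,w)\in C_N$, where $y\in E^m$ satisfies $\pi(y)\in O$. Let $y'\in E^m$ with $\pi(y')\in O'$, and set $x':=(y',w)$. Then
\[ \pi(x')=\pi(x)+\frac mN[\pi(y')-\pi(y)],\qquad\frac mN\pi(y)\le\pi(x). \]
By \eqref{eq:exp} and \eqref{eq:act2}, $\Psi(\pi(x'))\le c+\frac mN(\beta-\delta)$. By \eqref{eq:shrink}, $|\langle\pi(x'),\zeta_s\rangle|\le\frac1{k_N}+\frac1{2k}$ for $s\le k\le k_N$. Moreover, $D\F(\pi(x))\to f$ uniformly on $C_N$. For large $N$, all such pairs $(x,x')$ therefore satisfy
\begin{equation}\label{eq:effect}
\pi(x')\in\A_{c+\eps\beta,k},\qquad N\F(\pi(x'))\le N\F(\pi(x))+m\big[\langle\rho'-\rho,f\rangle+2\delta\big].
\end{equation}

\noindent\emph{\textbf{Step 3.} Counting.}
Let $Y_N\subset\{y\in E^m:\pi(y)\in O\}$ be a Borel set. The map $(y,w,y')\mapsto(y',w,y)$ preserves $\nu^{\otimes(N+m)}$. Integrating $e^{-N\F(\pi(x))}$ and using \eqref{eq:effect}, we obtain
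\begin{multline}\label{eq:count}
\MN\big(C_N\cap(Y_N\times E^{N-m})\big)\;\nu^{\otimes m}(\pi\in O')\\
\le e^{m[\langle\rho'-\rho,f\rangle+2\delta]}\;\MN(\pi\in\A_{c+\eps\beta,k})\;\nu^{\otimes m}(Y_N).
\end{multline}
By Lemma \ref{lem:sanov} and \eqref{eq:shrink},
\begin{equation}\label{eq:two}
\nu^{\otimes m}(\pi\in O')\ge e^{-mH(\rho')+o(N)},\qquad\nu^{\otimes m}(Y_N)\le e^{-m[H(\rho)-\delta]}\,\hat\rho^{\otimes m}(Y_N).
\end{equation}
By permutation invariance, the first factor in \eqref{eq:count} equals $\int_{C_N}p_N\,\d\MN$. Here $p_N(x)$ is the probability that a sample $y$ of $m$ coordinates of $x$, drawn uniformly without replacement, belongs to $Y_N$. Suppose that for some constant $\kappa>0$ and large $N$,
\begin{equation}\label{eq:select}
\inf_{C_N}p_N\ge\kappa\,(ae^{-2\delta})^m.
\end{equation}
By Assumption \ref{ass:free} and \eqref{eq:CN}, $\MN(C_N)=e^{-Nv(c)+o(N)}$. Combining \eqref{eq:count}--\eqref{eq:select} with \eqref{eq:s2} then gives
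\begin{equation}\label{eq:final}
v_N(c+\eps\beta,k)\le v(c)+\eps\gamma+\frac1N\log\hat\rho^{\otimes m}(Y_N)+o(1).
\end{equation}

\noindent\emph{\textbf{Step 4.} Selecting the outgoing particles.}
Choose $R'<\infty$ with
\[ \mu(\phi=R')=0,\qquad\mu(E_{R'})>ae^{-\delta},\qquad\mu(\cdot|E_{R'})\in O. \]
If $R<\infty$ we take $R'=R$, and otherwise we take $R'$ large. Since $E_{R'}$ is a continuity set of $\mu$, we have $\pi(x)(E_{R'})\to\mu(E_{R'})$ and $\pi(x)(\cdot|E_{R'})\to\mu(\cdot|E_{R'})$ weakly, uniformly in $x\in C_N$. For large $N$, the whole sample $y$ thus lies in $E_{R'}$ with probability at least
\[ \big(\pi(x)(E_{R'})-\eps\big)^m\ge(ae^{-2\delta})^m. \]

Given this event, $y$ is a uniform sample without replacement among the coordinates of $x$ lying in $E_{R'}$. For any bounded $\varphi$, the variable $\langle\pi(y),\varphi\rangle$ then has mean $\langle\pi(x)(\cdot|E_{R'}),\varphi\rangle$ and variance at most $\|\varphi\|_\infty^2/m$. On $\ps(E_{R'})$, the weak topology coincides with that of $\ps_\phi(E)$. Hence the conditional probability that $\pi(y)\in O$ tends to $1$, uniformly on $C_N$.

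This proves \eqref{eq:select} for $Y_N=\{\pi\in O\}$. We take the lower limit in \eqref{eq:final} and then the supremum over $k$, which gives item \ref{it:sw1}.

\medskip
\noindent\emph{\textbf{Step 5.} Proof of item \ref{it:sw2}.}
We now take
\[ Y_N:=\big\{y\in E^m:\ \pi(y)\in O,\ \pi(y)^{\otimes j}(D_N)\ge\hat\rho^{\otimes j}(D_N)+2\theta\big\}. \]
Since $H(\rho|\hat\rho)=H(\rho)-\langle\rho,h\rangle<\delta$, Pinsker's inequality gives $\|\mu-\hat\rho\|_{\rm TV}\le1-a+\sqrt\delta$. For $x\in C_N$ and large $N$, we also have $\|\pi(x)-\pi(x)(\cdot|E_{R'})\|_{\rm TV}\le1-ae^{-\delta}$. By \eqref{eq:s3},
\[ \pi(x)(\cdot|E_{R'})^{\otimes j}(D_N)\ge\hat\rho^{\otimes j}(D_N)+4\theta. \]
Given that the sample lies in $E_{R'}$, the mean of $\pi(y)^{\otimes j}(D_N)$ differs from the left-hand side by at most $2j^2/m$, the error coming from repeated indices. For large $N$, this mean is at least $\hat\rho^{\otimes j}(D_N)+3\theta$. The variable takes values in $[0,1]$, so it is at least $\hat\rho^{\otimes j}(D_N)+2\theta$ with conditional probability at least $\theta$. Together with Step 4, this proves \eqref{eq:select} with $\kappa=\theta/2$.

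Under $\hat\rho^{\otimes m}$, the mean of $\pi(y)^{\otimes j}(D_N)$ is at most $\hat\rho^{\otimes j}(D_N)+j^2/m$. Changing one coordinate changes this variable by at most $j/m$. McDiarmid's inequality gives $\hat\rho^{\otimes m}(Y_N)\le e^{-2m\theta^2/j^2}$ for large $N$, and \eqref{eq:final} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:pfmain}

\noindent\emph{\textbf{Step 1.} Concentration.}
Since $\F$ is bounded from below on $B$ and $v_N(c,k_N)$ is eventually bounded, there is $L<\infty$ such that $\P^N\le e^{LN}\nu^{\otimes N}$ on $\{\pi\in B\}$ for large $N$. Let $(\bmu,f,\Gamma)$ be typical. By Sanov's upper bound, the infimum of $H$ over each closed neighbourhood of $\bmu$ is at most $L$. Hence $H(\bmu)\le L$. The set $\Z$ is closed by definition, so it is compact.

By exponential tightness, there is a compact $\mathcal C\subset\ps(E)$ such that $\P^N(\pi\in B\setminus\mathcal C)$ is exponentially small. If $O\supset\Z$ is open, the compact set $(\mathcal C\times\G\times\mathfrak K)\setminus O$ is covered by finitely many open sets of exponentially small probability. This proves item \ref{it:conc}, and the first assertion of item \ref{it:TV} follows.

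\medskip
\noindent\emph{\textbf{Step 2.} Gibbs property.}
Let $z$ be typical. There are $N_1<N_2<\cdots$ such that the event $\{\dist(\ell(\pi),z)<1/n\}$ has $\P^{N_n}$-probability at least $e^{-N_n/n}$. Its intersection with the conditioning event satisfies \eqref{eq:CN}. Lemmata \ref{lem:swap} and \ref{lem:mult} give items \ref{it:alt} and \ref{it:calm}.

\medskip
\noindent\emph{\textbf{Step 3.} A local estimate in total variation.}
We work under the hypotheses of \eqref{eq:TV}. Fix $j\ge1$ and $\theta>0$. We claim that each $z=(\mu,f,\Gamma)\in\Z$ has an open neighbourhood $O_z$ such that
\begin{equation}\label{eq:local}
\limsup_{N\to\infty}\,\sup_{D\subset E^j}\frac1N\log\P^N\big(\ell(\pi)\in O_z,\ |\pi^{\otimes j}(D)-\mu^{\otimes j}(D)|\ge5\theta\big)<0.
\end{equation}
Suppose not. Replacing $D$ by its complement if needed, we obtain as in Step 2 sets $C_N$ and $D_N$ to which Lemma \ref{lem:swap}-\ref{it:sw2} applies. Set $\gamma:=\theta^2/j^2$. Whenever $\Delta(\mu')<\gamma$ and $\Xi(\mu')<\beta$, we get
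\[ v(c+\eps\beta)\le v(c)-\eps\gamma\qquad\text{for all small }\eps. \]
Taking $\mu'=\mu$ gives $\Lambda_v(c)\ge\gamma/\beta$ for every $\beta>0$, so $v$ is not calm. By hypothesis, $z$ is then not degenerate, and some $\tilde\mu$ has $\Xi(\tilde\mu)<0$. For small $s>0$, we can take $\mu'=\mu+s(\tilde\mu-\mu)$ and $\beta=0$. This yields $v(c)<v(c)$, a contradiction.

\medskip
\noindent\emph{\textbf{Step 4.} Conclusion.}
Let $z,z'\in\Z$ have first components $\mu,\mu'$, with $z'\in O_z$. The probability that $\ell(\pi)\in O_z\cap O_{z'}$ is not exponentially small, so \eqref{eq:local} gives $\|\mu^{\otimes j}-\mu'^{\otimes j}\|_{\rm TV}\le10\theta$.

Cover $\Z$ by $O_{z_1},\ldots,O_{z_n}$, where $z_i$ has first component $\mu_i$. Choose continuous functions $\chi_i\ge0$ vanishing outside $O_{z_i}$, whose sum is at most $1$ and equals $1$ on $\Z$. By exchangeability and \eqref{eq:local}, uniformly in $D$,
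\begin{align*}
\P^N\big((X^1,\ldots,X^j)\in D\big)&=\int\pi^{\otimes j}(D)\,\d\P^N+o(1)\\
&\le\sum_{i=1}^n\mu_i^{\otimes j}(D)\int\chi_i\,\d\Pi+5\theta+o(1)\le\int\bmu^{\otimes j}(D)\,\d\Pi+15\theta+o(1).
\end{align*}
Since $\theta$ is arbitrary, \eqref{eq:TV} follows.

Finally, let $\S=\emptyset$ and assume only that $v_N(c)$ is eventually bounded. Each time Lemma \ref{lem:swap} is used, we extract a further subsequence along which $v_N(c)$ converges, and we define $v$ along it. Assumption \ref{ass:free} then holds, and the arguments for non-degenerate states are unchanged. \qed

\subsection{Proof of Theorem \ref{thm:LDP}}

Let $\mathcal U$ be a countable base of $\ps(E)$ which contains $\ps(E)$, and whose members are defined by finitely many inequalities $\langle\mu,h_i\rangle<b_i$ with $h_i\in C_b(E)$. For $O\in\mathcal U$, let $V_O(c)$ be the infimum of $\I$ on $O\cap\A_c$. These functions are monotone, so they are all continuous outside a countable set of levels. At every other level $c$, we claim that
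\begin{equation}\label{eq:base}
-\frac1N\log\MN(\pi\in O\cap\A_c)\longrightarrow V_O(c).
\end{equation}

Let $\rho\in O\cap\ps_\phi(E)$ with $H(\rho)<\infty$ and $\Psi(\rho)<c$. By upper semi-continuity and Lemma \ref{lem:sanov}, the upper limit in \eqref{eq:base} is at most $\I(\rho)$. It is thus at most $V_O(c^-)=V_O(c)$.

For the converse, we use the averaging argument of \cite{Csi84}. Fix $L,\delta>0$ and the sets $B_i$ of Assumption \ref{ass:conv}. For $M>0$, let
\[ C:=\{\pi\in O\cap\A_c\cap B_i,\ \langle\pi,\phi\rangle+\F(\pi)\le M\}. \]
If $\MN(C)>0$, set $P:=\MN(\cdot|C)$. Its one-particle marginal is $\rho=\E_P\pi$, which belongs to $O\cap\A_{c+\delta}$. By superadditivity of the entropy,
\[ -\log\MN(C)=H(P|\nu^{\otimes N})+N\,\E_P\F(\pi)\ge N[\I(\rho)-\delta]\ge N[V_O(c+\delta)-\delta]. \]
Letting $M\to\infty$ and summing over $i$, we get for large $N$
\[ \MN(\pi\in O\cap\A_c)\le n\,e^{-N[V_O(c+\delta)-\delta]}+e^{-N[L+\inf\F]}. \]
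We obtain \eqref{eq:base} by letting $N\to\infty$, then $L\to\infty$ and $\delta\to0$.

In particular, $v_N(c)\to V(c)$. Let $V(c)<\infty$. The existence of the limits \eqref{eq:base} on a base gives the weak LDP with rate function $\sup_{O\ni\mu}V_O(c)-V(c)=\mathcal J_c(\mu)-V(c)$ \cite[Theorem 4.1.11]{DZ}. Since $\P^N\le e^{CN}\nu^{\otimes N}$, the laws are exponentially tight. The full LDP follows, with a good rate function \cite[Lemma 1.2.18]{DZ}.

The monotone functions $v$ and $V$ agree at $c$ and outside a countable set. Hence $v'(c)=V'(c)$ whenever the latter exists. Suppose finally that $\bmu$ is not in the projection of the compact set $\Z$. By Theorem \ref{thm:main}-\ref{it:conc}, some neighbourhood of $\bmu$ has exponentially small probability. By the lower bound of the LDP, the rate function is positive at $\bmu$. \qed

\subsection{Proof of Proposition \ref{pro:counter}}

Set $n_j:=j!$ and $\tau:=1/1680$. Let $E$ be the disjoint union of two points $o,+$ and of finite sets $F_j$, $j\ge1$, with $\log|F_j|\ge84\,j\,n_j/\tau$. Let $\phi=n_j$ on $F_j$, and $\phi(o)=\phi(+)=0$. The measure $\nu$ is uniform on $F_j$ with $\nu(F_j)=e^{-n_j}$. It gives mass $e^{-40}$ to $+$ and the remaining mass to $o$. Then $\langle\nu,e^{\phi/2}\rangle\le1+\sum_{n\ge1}e^{-n/2}<e$. We define
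\[ Q_j(\mu):=\sum_{x\in F_j}n_j^2\,\mu(x)^2,\qquad Q:=\sum_{j\ge1}Q_j,\qquad\Psi(\mu):=-\mu(+)-Q(\mu). \]
When $N=n_j$, a single particle in $F_j$ makes $Q(\pi)\ge1$. We first check that this mechanism is unavailable at other scales.

\medskip
\noindent\emph{\textbf{Step 1.} An estimate.}
Let $J$ be a set of indices with $n_i\notin(\tau N,42N)$ for all $i\in J$. We claim that
\begin{equation}\label{eq:Qsmall}
\nu^{\otimes N}\Big(\sum_{i\in J}Q_i(\pi)>\frac1{20}\Big)\le5e^{-41N}.
\end{equation}
By Markov's inequality, $\langle\pi,\phi\rangle>84$ has probability at most $e^{-41N}$. If $\langle\pi,\phi\rangle\le84$, the event in \eqref{eq:Qsmall} forces $n_i\pi(\{x\})>\tau$ for some $i\in J$ and $x\in F_i$. When $n_i\le\tau N$, this requires $k:=\lfloor\tau N/n_i\rfloor+1\ge2$ particles at the same point of $F_i$, which has probability at most
\[ 2^N|F_i|^{1-k}\le2^N|F_i|^{-k/2}\le2^Ne^{-42iN}. \]
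The sum over $i$ is at most $2e^{-41N}$. The sets $F_i$ with $n_i\ge42N$ are visited with probability at most $2Ne^{-42N}\le2e^{-41N}$. This proves \eqref{eq:Qsmall}.

\medskip
\noindent\emph{\textbf{Step 2.} The minimisation problem.}
Convergence in $\ps_\phi(E)$ implies convergence of $\phi\mu$ in $\ell^1$, so $\Psi$ is continuous. Up to a constant, its derivative is
\[ D\Psi(\mu)(x)=-\1_{\{+\}}(x)-2\phi(x)^2\mu(x). \]
If $\mu(+)+Q(\mu)\le\frac13$, then
\begin{equation}\label{eq:qual}
\langle\delta_+-\mu,D\Psi(\mu)\rangle=-1+\mu(+)+2Q(\mu)\le-\tfrac13.
\end{equation}
This is the qualification, with $\tilde\mu=\delta_+$. Moreover, $V(c)\le H(\delta_+)=40$.

On the weakly compact set $\{H\le41\}$, the entropy inequality gives $\langle\mu,\phi\rangle\le84$ and $\mu(x)\log(1/\nu(x))\le42$. Hence $n_j\mu(x)\le\tau/j$ on $F_j$, and $\sum_{i\ge j}Q_i\le1/(20j)$. On this set, $Q$ is therefore weakly continuous and at most $1/20$. It follows that minimisers exist, and that they all satisfy $\mu(+)\ge1/5$.

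\medskip
\noindent\emph{\textbf{Step 3.} Two subsequences.}
For $N=n_j$, the conditioning event contains $\{X^1\in F_j\}$, which has probability $e^{-N}$. Since $\nu^{\otimes N}(\pi(\{+\})\ge1/10)\le2^Ne^{-4N}$, we get
\[ \P^N\big(\pi(\{+\})\ge1/10\big)\le e^{-2N}. \]
For $N=\lfloor\sqrt{n_jn_{j+1}}\rfloor$ and large $j$, the estimate \eqref{eq:Qsmall} applies to $Q$ itself. The conditioning event has probability at least $e^{-40N}$, so
\[ \P^N\big(\pi(\{+\})<1/5\big)\le5e^{-N}. \]
The conditional laws thus do not converge. If an LDP held, the first estimate would force the rate function to have infimum $0$ on the closed set $\{\mu(+)\le1/10\}$. The second estimate would then contradict the lower bound for the open set $\{\mu(+)<1/5\}$. This proves item \ref{it:c1}.

Note that Assumption \ref{ass:reg} holds on $B=\{\langle\mu,\phi\rangle\le84\}$, because $\Psi$ is concave, and that $\P^N(\pi\notin B)\le e^{-N}$. At a typical state with $\Gamma_0\ne\emptyset$, we have $\Gamma_0=\{D\Psi(\bmu)\}$, and Fatou's lemma gives $\bmu(+)+Q(\bmu)\le\frac13$. By \eqref{eq:qual}, no typical state is degenerate. All limits are therefore Gibbs measures, as announced.

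\medskip
\noindent\emph{\textbf{Step 4.} The second constraint.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac1{10}]$ and to $1$ on $[\frac12,\infty)$. Let $\sigma_j$ be smooth and non-decreasing, with $\sigma_j(u)=u$ and $\sigma_j'(u)=0$ whenever $n_ju$ is an integer. Set
\[ \widehat\Psi(\mu):=-\sum_{j\ge1}\chi(Q_j(\mu))\,\sigma_j(\mu(+)). \]
On a compact subset of $\ps_\phi(E)$, the function $\phi$ is uniformly integrable, so $Q_j\to0$ uniformly. Only finitely many terms then contribute, which gives the required regularity.

Let $N=n_j$ with $j$ large. Placing one particle in $F_j$ and $N/3$ particles at $+$ shows that $\{\widehat\Psi(\pi)\le c\}$ has probability at least $e^{-15N}$. By \eqref{eq:Qsmall}, we have $\sum_{i\ne j}Q_i(\pi)\le1/20$ with conditional probability at least $1-5e^{-26N}$. Both $Q_j(\pi)$ and $n_j\pi(\{+\})$ are integers. On this event, the derivative of $\widehat\Psi$ at $\pi$ thus vanishes, while the constraint forces $\pi(\{+\})\ge1/4$. This proves item \ref{it:c2}. \qed

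\section{Proofs of the results of Section \ref{s:appl}}\label{s:proofsappl}

\subsection{Proof of Corollary \ref{cor:mean}}

We may assume that $A$ is closed. Let $p:\R^d\to A$ be a Borel nearest-point map, and let $m_\mu$ denote the mean of $\mu$. We take $\phi(x)=|x|$, $c=r^2$ and
\[ \Psi(\mu):=\dist(m_\mu,A)^2,\qquad B:=\{\Psi\le c\},\qquad D\Psi(\mu)(x):=2(m_\mu-p(m_\mu))\cdot x. \]
For all $m,y\in\R^d$,
\[ \dist(m+y,A)^2\le|m+y-p(m)|^2=\dist(m,A)^2+2(m-p(m))\cdot y+|y|^2. \]
Assumption \ref{ass:reg} thus holds with $\G=\{x\mapsto\xi\cdot x:|\xi|\le2r\}$ and $D\F=0$. By the choice of $r$, some finite mixture of conditionings of $\nu$ on small balls satisfies $\Psi<c$. This mixture has finite entropy, so $v_N(c)$ is eventually bounded by Lemma \ref{lem:sanov}.

We apply Theorem \ref{thm:main}, and we let $\mathcal K$ be the projection of $\Z$. At a typical state, $\Gamma$ is a single point $(b,x\mapsto\xi\cdot x)$ with $|\xi|^2=4b$. An active derivative therefore has $\xi\ne0$. By Lemma \ref{lem:density}-\ref{it:dens2}, the measure $\bmu$ is a tilt if the state is not degenerate. Otherwise it is carried by a supporting hyperplane, which has positive $\nu$-measure because $\bmu\ll\nu$. The last assertion is Theorem \ref{thm:main}-\ref{it:TV}. \qed

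\subsection{Proof of Theorem \ref{thm:paths}}

Let $\ps_q$ be the space of measures on $E$ with a moment of order $q$, with the $q$-Wasserstein distance. Given $L>0$, Lemma \ref{lem:sanov} applied to $\|x\|^q$ provides a compact $\mathcal C\subset\ps_q$ with $\nu^{\otimes N}(\pi\notin\mathcal C)\le e^{-LN}$ for large $N$. We set $B:=\mathcal C\cap\ps_\phi(E)$.

\medskip
\noindent\emph{\textbf{Step 1.} Piecewise convexity.}
The map $(t,\mu)\mapsto\Psi_t(\mu)$ is continuous on $[0,T]\times\ps_\phi(E)$, so $\Psi$ is continuous. Let $\widetilde W(z,y):=W(z-y)-W(z)-W(y)$. If $|z|\le|y|$, the bound on $\nabla W$ gives $|\widetilde W(z,y)|\le C(1+|z|)(1+|y|^q)$. By symmetry, and since $q\ge1$,
\[ |\widetilde W(z,y)|\le C(1+|z|^q)(1+|y|^q). \]
Consequently, $\Theta(\mu):=(t\mapsto\langle\mu_t^{\otimes2},\widetilde W\rangle)$ defines a continuous map from $\ps_q$ to $C([0,T])$, and
\[ \Psi_t(\mu)=2\langle\mu_t,W\rangle+\Theta(\mu)(t)-h(t). \]
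Cover $\mathcal C$ by finitely many closed balls of $\ps_q$ on which the oscillation of $\Theta$ is at most $\delta$. These balls are stable under averaging. If $\rho$ takes its values in one of them and $\langle\rho,\phi\rangle$ is bounded, then $\Psi_t(\E\rho)\le\E\Psi_t(\rho)+\delta$ for all $t$. Assumption \ref{ass:conv} thus holds, and item \ref{it:p1} follows.

\medskip
\noindent\emph{\textbf{Step 2.} Gibbs density.}
Set $D\Psi_t(\mu)(x):=w_t^\mu(x_t)$. Uniformly in $t$ and in $\mu\in\mathcal C$, we have $w_t^\mu(0)=0$ and $|\nabla w_t^\mu(z)|\le C(1+|z|^q)$. These functions of $x$ are therefore equi-continuous and dominated by $C(1+\phi)$. The expression in \eqref{eq:reg} equals
\[ \eps_n\iint W(x_t-y_t)\,(\rho_n'-\rho_n)(\d x)\,(\rho_n'-\rho_n)(\d y)=O(\eps_n), \]
so Assumption \ref{ass:reg} holds. If $v_N(c)$ is eventually bounded and $L$ is large, then $\P^N(\pi\notin B)$ is exponentially small.

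On $\mathcal C$, weak convergence coincides with convergence in $\ps_q$, and $(t,\mu)\mapsto w_t^\mu(x_t)$ is continuous for each $x$. At a typical state, each $g\in\Gamma_0$ is thus of the form $x\mapsto w_t^{\bmu}(x_t)$. Assigning to $g$ the smallest such $t$ defines a Borel map, which turns measures on $\Gamma_0$ into measures on $[0,T]$. Item \ref{it:p2} now follows from Theorem \ref{thm:LDP}, Lemma \ref{lem:density} and Theorem \ref{thm:main}-\ref{it:TV}.

\medskip
\noindent\emph{\textbf{Step 3.} Variance constraints.}
In item \ref{it:p3}, $v_N(c)$ is eventually bounded by Lemma \ref{lem:sanov}. It remains to exclude degenerate states. By Lemma \ref{lem:density}, such a measure $\bmu$ would be carried by the set where
\[ U(x)=\pm\int_{[0,T]}|x_t-m_t|^2\,\lambda(\d t) \]
attains its essential infimum. Here $\lambda$ is a probability measure and $m_t$ is the mean of $\bmu_t$. Since $\nu$ has full support, this infimum is $-\infty$ for the sign $-$, and $0$ for the sign $+$. In the first case it is not attained. In the second case it is attained only when $x_t=m_t$ for $\lambda$-a.e. $t$, which is a $\nu$-null event by Fubini's theorem. This contradicts $\bmu\ll\nu$, and Theorem \ref{thm:main} concludes. \qed

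\appendix

\section{Classical tools}\label{app}

\emph{Sanov's theorem} states that the laws of $\pi$ under $\nu^{\otimes N}$ are exponentially tight and satisfy the LDP in $\ps(E)$ with good rate function $H$. Moreover,
\begin{equation}\label{eq:DV}
H(\rho)=\sup\{\langle\rho,h\rangle:\ h\in C_b(E),\ \langle\nu,e^h\rangle=1\}.
\end{equation}
Both statements can be found in \cite[Section 6.2]{DZ}.

The \emph{minimax theorem} \cite{Fan} is used in the following form. Let $X$ be a convex set and $Y$ a compact convex subset of a Hausdorff topological vector space. If $\mathcal L:X\times Y\to\R$ is convex in $x$, and affine and continuous in $y$, then $\max_Y\inf_X\mathcal L=\inf_X\max_Y\mathcal L$.

\emph{McDiarmid's inequality} \cite{McD} concerns a function of $m$ independent variables which changes by at most $b$ when one variable is changed. It exceeds its mean by $u>0$ or more with probability at most $e^{-2u^2/(mb^2)}$.

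\begin{lemma}\label{lem:sanov}
For any $\nu$, any open $O\subset\ps_\phi(E)$ and any $\rho\in O$,
\[ \liminf_{m\to\infty}\frac1m\log\nu^{\otimes m}(\pi\in O)\ge-H(\rho). \]
Under \eqref{eq:cramer}, the laws of $\pi$ under $\nu^{\otimes m}$ are exponentially tight in $\ps_\phi(E)$.
\end{lemma}

\begin{proof}
Let $H(\rho)<\infty$ and $\delta>0$. By the law of large numbers, the event $\{\pi\in O,\ \langle\pi,\log\frac{\d\rho}{\d\nu}\rangle\le H(\rho)+\delta\}$ has $\rho^{\otimes m}$-probability tending to $1$. Its $\nu^{\otimes m}$-probability is thus at least $\frac12e^{-m[H(\rho)+\delta]}$ for large $m$.

Under \eqref{eq:cramer}, choose $R_i$ with $\langle\nu,\exp(i^2\phi\1_{\phi>R_i})\rangle\le2$. Then $\langle\pi,\phi\1_{\phi>R_i}\rangle>1/i$ has probability at most $2^me^{-im}$. The conditions $\langle\mu,\phi\1_{\phi>R_i}\rangle\le1/i$ for all $i\ge i_0$ cut out a compact subset of $\ps_\phi(E)$ from any weakly compact set. We conclude by taking $i_0$ large and using the exponential tightness in $\ps(E)$.
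\end{proof}

\begin{lemma}\label{lem:G}
Let $\G$ be an equi-continuous set of functions with $|g|\le C(1+\phi)$, closed under pointwise convergence. Then $\G$ is compact and metrisable, and $(\rho,g)\mapsto\langle\rho,g\rangle$ is continuous on $\ps_\phi(E)\times\G$. In particular, $\rho_n\to\rho$ in $\ps_\phi(E)$ implies $\sup_{g\in\G}|\langle\rho_n-\rho,g\rangle|\to0$.
\end{lemma}

\begin{proof}
The first claim is the Arzel\`a--Ascoli theorem, $E$ being separable. Let $(\rho_n,g_n)\to(\rho,g)$. By Skorokhod's theorem, there are $Y_n\sim\rho_n$ converging almost surely to $Y\sim\rho$. Equi-continuity gives $g_n(Y_n)\to g(Y)$. The variables $\phi(Y_n)$ are uniformly integrable, so the expectations converge.
\end{proof}

\begin{thebibliography}{CCR24}
\addcontentsline{toc}{section}{References}

\bibitem[Aus19]{Aus} T.~Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.} 47 (2019), 4002--4023.

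\bibitem[CC24]{CC} L.-P.~Chaintron and G.~Conforti. Regularity and stability for the Gibbs conditioning principle on path space via McKean-Vlasov control. arXiv:2410.23016.

\bibitem[CCR24]{CCR} L.-P.~Chaintron, G.~Conforti and J.~Reygner. Gibbs principle with infinitely many constraints: optimality conditions and stability. arXiv:2410.20858, October 2024.

\bibitem[Cha17]{Cha17} S.~Chatterjee. A note about the uniform distribution on the intersection of a simplex and a sphere. \emph{J. Topol. Anal.} 9 (2017), 717--738.

\bibitem[CD16]{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem[Cla76]{Cla} F.~H.~Clarke. A new approach to Lagrange multipliers. \emph{Math. Oper. Res.} 1 (1976), 165--174.

\bibitem[Csi75]{Csi75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3 (1975), 146--158.

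\bibitem[Csi84]{Csi84} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[Din91]{Din} I.~H.~Dinwoodie. A note on the upper bound for i.i.d. large deviations. \emph{Ann. Probab.} 19 (1991), 1732--1736.

\bibitem[Fan53]{Fan} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 42--47.

\bibitem[L\'eo10]{Leo10} C.~L\'eonard. Entropic projections and dominating points. \emph{ESAIM Probab. Stat.} 14 (2010), 343--381.

\bibitem[LN02]{LN} C.~L\'eonard and J.~Najim. An extension of Sanov's theorem: application to the Gibbs conditioning principle. \emph{Bernoulli} 8 (2002), 721--743.

\bibitem[McD89]{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

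\bibitem[Nam20]{Nam} K.~Nam. Large deviations and localization of the microcanonical ensembles given by multiple constraints. \emph{Ann. Probab.} 48 (2020), 2525--2564.

\bibitem[Sla88]{Sla} M.~Slaby. On the upper bound for large deviations of sums of i.i.d. random vectors. \emph{Ann. Probab.} 16 (1988), 978--990.

\bibitem[SZ91]{SZ} D.~W.~Stroock and O.~Zeitouni. Microcanonical distributions, Gibbs states, and the equivalence of ensembles. In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 399--424.

\end{thebibliography}

\end{document}
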